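\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
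\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\title{An entropy formula for the factorisation of equivariant spectral triples.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parindent=0.0in
\parskip=4pt
\vspace{-36pt}
\begin{abstract}
We prove that the topological entropy of a smooth diffeomorphism of a closed spin$^c$ manifold equals the infimum, over the spectral triples in the Dirac class, of the spectral dimension times the exponential growth rate of the commutators. This growth is what obstructs the unbounded Kasparov product along a noncommutative principal circle bundle. The proof yields finitely summable equivariant spectral triples that factorise, even when the derivatives of the diffeomorphism grow exponentially. For a $C^1$-open and dense set of diffeomorphisms, and for all automorphisms of compact K\"ahler manifolds, such a triple over the Dirac class exists precisely when the entropy is zero. An example shows that zero entropy is not enough in general.
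\end{abstract}
AMS 2020: 19K35, 46L87, 58B34, 37B40.

\section{Introduction}
This paper measures how far the factorisation of equivariant spectral triples extends beyond isometric dynamics. Let $A$ be a noncommutative principal circle bundle over a closed manifold $M$, by which we mean a $C^*$-algebra with a circle action having full spectral subspaces and fixed point algebra $C(M)$. Such a bundle has a monodromy $\vp:M\to M$, which is the identity for a classical bundle. Forsyth and Rennie \cite{FR} gave conditions under which an equivariant spectral triple for $A$ is obtained from a vertical class and a class on the base through the Kasparov product
$$
KK^1_\T(A,C(M))\times KK^{j}(C(M),\C)\to KK^{j+1}_\T(A,\C),
$$
and they verified these conditions for manifolds and their $\theta$-deformations.

Suppose that we try to build such a triple from a spectral triple $(C^\infty(M),\h,\D)$ on the base. The commutators of the horizontal operator are then governed by the operators $[\D,f\circ\vp^k]$, whose norms usually grow at an exponential rate $\chi(\D)$. Changing $\D$ within its $K$-homology class can lower this rate, at the price of raising the spectral dimension $\dim(\D)$. Our main result, Theorem \ref{thm:main}, finds the best possible exchange. For every orientation preserving smooth diffeomorphism of a closed spin$^c$ manifold,
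$$
h_{\rm top}(\vp)=\inf\big\{\dim(\D)\,\chi(\D)\;:\;\D\text{ represents the Dirac class of }M\big\}.
$$
For Riemannian Dirac operators, the inequality $h_{\rm top}\le\dim(\D)\chi(\D)$ is Kushnirenko's bound \cite{Kush}. Riemannian metrics do not come close to equality. For a hyperbolic automorphism of $\T^2$ they all give twice the entropy, and for $z\mapsto2z$ on the Riemann sphere they all give a positive number although the entropy is zero. The main work of the paper is to construct spectral triples that do approach equality. They are obtained from the coarse index of a twisted Dirac operator on a Euclidean space of large dimension, into which the orbits of $\vp$ are embedded.

The same construction gives finitely summable triples on $A$ that satisfy the conditions of \cite{FR}, over every class of the base, whenever the covering numbers and volumes of orbit segments grow polynomially (Theorem \ref{thm:fact}). No bound on the derivatives of the iterates of $\vp$ is needed. For a $C^1$-open and dense set of diffeomorphisms, and for all automorphisms of compact K\"ahler manifolds, we deduce a complete answer (Theorem \ref{thm:dich}): the bundle has a finitely summable factorisation over the Dirac class if and only if $h_{\rm top}(\vp)=0$.

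Factorisation has been developed further in \cite{KS,CM}. Lifts of spectral triples to crossed products and principal bundles are constructed under conditions of equicontinuity type in \cite{BMR,HSWZ,GG}, and lifts to Fell bundles are studied in \cite{Wagner}. Logarithmic dampening \cite{GMR} treats some non-isometric actions but gives up finite summability. The closest result to our existence theorem is due to Fries, Goffeng and Masters \cite{FGM}, who treat actions whose derivatives grow polynomially. Deeley, Goffeng and Lorenzo \cite{DGL} construct finitely summable cycles for actions of nilpotent groups, for a notion of cycle which asks for bounded commutators on some dense subalgebra. Theorem \ref{thm:fact} shows that this subalgebra cannot contain the smooth crossed product unless the dynamics is restricted. Entropy has appeared before in Voiculescu's work on perturbations of operators \cite{Voic}, and in the summability of Whittaker's triples for Smale spaces \cite{Whit}.

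The last section describes a diffeomorphism of zero entropy for which finitely summable factorisation fails. We do not obtain a necessary and sufficient condition for finite summability that covers every diffeomorphism.

\section{Principal circle bundles and the statement of the results.}
Throughout, $M$ is a closed connected oriented manifold of dimension $m\ge1$, and $\vp$ is an orientation preserving $C^\infty$ diffeomorphism of $M$, with topological entropy $h_{\rm top}(\vp)$. We write $\alpha(f)=f\circ\vp$. Spectral triples are unital, and may be even or odd. The letters $C$ and $c$ denote positive constants whose values may change.

\begin{defn}
For an operator $\D$ with compact resolvent, let $N_\D(\lambda)$ be the number of eigenvalues of $|\D|$ in $[0,\lambda]$, counted with multiplicity. For a spectral triple $(C^\infty(M),\h,\D)$ put
$$
\dim(\D)=\limsup_{\lambda\to\infty}\frac{\log N_\D(\lambda)}{\log\lambda},\qquad
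\chi(\D)=\sup_{f\in C^\infty(M)}\ \limsup_{k\to\infty}\frac1k\log\big(1+\|[\D,f\circ\vp^k]\|\big).
$$
The \emph{rank} of a class $y\in K_*(M)=KK^*(C(M),\C)$ is the coefficient of the fundamental class in $\ch(y)\in H_*(M;\mathbb{Q})$.
\end{defn}
Finite summability means that $\dim(\D)<\infty$. Classes of non-zero rank always exist, and the Dirac class of a spin$^c$ structure is one of them.

\begin{thm}[The entropy formula]\label{thm:main}
Let $y\in K_m(M)$ have non-zero rank. Then
$$
h_{\rm top}(\vp)=\inf\ \dim(\D)\,\chi(\D),
$$
where the infimum is over the spectral triples $(C^\infty(M),\h,\D)$ which represent $y$ and for which both factors are finite.
\end{thm}

Let $A$ be a unital $C^*$-algebra with a circle action, whose spectral subspaces satisfy $A_0=C(M)$ and $\ol{A_kA_k^*}=A_0$ for all $k\in\Z$. Then $A_1$ is a self-Morita equivalence of $C(M)$. It is therefore the space of sections of a Hermitian line bundle, with the left and right actions differing by a homeomorphism of $M$, \cite{AE}.

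\begin{defn}
We call $A$ a \emph{principal circle bundle with monodromy $\vp$} if $af=\alpha(f)a$ for all $a\in A_1$ and $f\in C(M)$. We let $\A_1\subset A_1$ be the smooth sections, and $\A$ the $*$-algebra that they generate.
\end{defn}
The trivial line bundle gives $A=C(M)\rtimes_\vp\Z$ and $\A=C^\infty(M)\rtimes_{\rm alg}\Z$. In general we fix $u_1,\dots,u_l\in\A_1$ with $\sum|u_i|^2=1$ pointwise, so that
\begin{equation}\label{eq:frame}
\sum_iu_iu_i^*=1=\sum_iu_i^*u_i,\qquad\alpha(f)=\sum_iu_ifu_i^*.
\end{equation}
The number operator on the Hilbert $C(M)$-module $\bigoplus_kA_k$ defines the vertical class $v\in KK^1_\T(A,C(M))$. The next definition is the form that the hypotheses of \cite{FR} take for the circle.

\begin{defn}\label{defn:fact}
An equivariant spectral triple $(\A,\h,\D)$, with spectral subspaces $\h_k$, is \emph{factorising} if there is an invariant self-adjoint unitary $\eta$, odd if the triple is even, such that\\
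1) $\eta$ commutes with $C(M)$;\\
2) on each $\h_k$, $\eta$ preserves the domain of $\D$ and $\D\eta+\eta\D$ is bounded;\\
3) the operators $k(\D\eta+\eta\D)|_{\h_k}$ are bounded below, uniformly in $k$.
\end{defn}
On $\h_0$ the operator $\frac12(\D-\eta\D\eta)$ is a bounded perturbation of $\D$ which anticommutes with $\eta$. Using $\eta$ as a grading or as a Clifford generator, we get a spectral triple for $C^\infty(M)$ of the opposite parity. We call it the \emph{base triple}, and its class $y$ the \emph{base class}. By \cite[Sections 3 and 4]{FR}, the class of $\D$ is $v\otimes_{C(M)}y$, once sign conventions are fixed.

Fix a smooth embedding $\iota=(\iota_1,\dots,\iota_q):M\to\R^q$ with $|\iota|\le1$, and let $g$ be the induced Riemannian metric. Put
$$
d_n(x,x')=\max_{0\le k\le n}\max_i|\iota_i(\vp^kx)-\iota_i(\vp^kx')|,\qquad g_n=\sum_{k=0}^n(\vp^k)^*g.
$$
Let $B_n(x,r)$ be the open ball for $d_n$, and $S_n(r)$ the least number of such balls covering $M$.

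\begin{defn}
The diffeomorphism $\vp$ has \emph{polynomial complexity} if $S_n(1/n)$ and $\Vol(M,g_n)$ are bounded by a polynomial in $n$.
\end{defn}

\begin{thm}[Finitely summable factorisation]\label{thm:fact}
Let $A$ be a principal circle bundle with monodromy $\vp$.\\
1) If $\vp$ has polynomial complexity, then every $y\in K_*(M)$ is the base class of a finitely summable factorising triple for $\A$.\\
2) If $\vp$ has polynomial complexity, then every class in $K^*(C(M)\rtimes_\vp\Z)$ is represented by a finitely summable spectral triple for $C^\infty(M)\rtimes_{\rm alg}\Z$.\\
3) Suppose that $\A$ has a finitely summable spectral triple which either is factorising with a base class of non-zero rank, or restricts to a class of non-zero rank on $C(M)$. Then $h_{\rm top}(\vp)=0$.
\end{thm}

We will use the following standard estimate. Let $p\in C^1(\R)$, with $p'$ the Fourier transform of an integrable function. Let $\D$ and $\D'$ be self-adjoint, and let $b$ be a bounded operator mapping $\dom\D$ into $\dom\D'$. Then
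\begin{equation}\label{eq:oplip}
\|p(\D')b-b\,p(\D)\|\le C_p\|\D'b-b\D\|.
\end{equation}
It follows by Fourier inversion from $\|e^{it\D'}b-be^{it\D}\|\le|t|\,\|\D'b-b\D\|$.

\section{The lower bound.}
We bound the number of eigenvalues from below by pairing with maps to spheres, in the spirit of Vafa and Witten \cite{VW}. The maps are supplied by the following charts.

For $x\in M$ write $x_k=\vp^kx$. Give $V=\bigoplus_{k=0}^nT_{x_k}M$ and $\bigoplus_{k=1}^nT_{x_k}M$ their supremum norms, and define a map between them by $(L\xi)_k=\xi_k-d\vp\,\xi_{k-1}$. Its kernel has dimension $m$. Let $\Lambda_n(x)$ be the least $\Lambda\ge1$ such that $\dist(\xi,\ker L)\le\Lambda\|L\xi\|$ for all $\xi\in V$.

\begin{lemma}\label{lem:chart}
There is $c>0$, independent of $x$ and $n$, such that for $r\le c/\Lambda_n(x)$ there is a smooth map $\psi:B_n(x,r)\to\R^m$ with $\psi(x)=0$ and
$$
c\,d_n(z,z')\le|\psi(z)-\psi(z')|\le c^{-1}d_n(z,z').
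$$
\end{lemma}
\begin{proof}
For small $r$, the map $Y(z)=(\exp_{x_k}^{-1}\vp^kz)_{k=0}^n$ from $B_n(x,r)$ to $V$ is bi-Lipschitz for $d_n$, with uniform constants. In exponential coordinates, $\vp$ differs from its derivative by a map which is $Cr$-Lipschitz on the balls concerned. Hence $\xi=Y(z)-Y(z')$ satisfies $\|L\xi\|\le Cr\|\xi\|$, and so $\dist(\xi,\ker L)\le Cr\Lambda_n(x)\|\xi\|$.

By Auerbach's lemma and the Hahn--Banach theorem there is a linear map $P:V\to\R^m$, of norm bounded in terms of $m$, with $|P\xi'|\ge\|\xi'\|$ for $\xi'\in\ker L$. If $r\Lambda_n(x)$ is small, it follows that $|P\xi|\ge\|\xi\|/2$. Take $\psi=P\circ Y$.
\end{proof}

\begin{prop}\label{prop:count}
Let $(C^\infty(M),\h,\D)$ represent a class $y$ of non-zero rank, and put
$$
\ell_n=1+\max_{0\le k\le n}\max_i\|[\D,\iota_i\circ\vp^k]\|.
$$
Let $E\subset M$ be $1/\Lambda$-separated for $d_n$, with $\Lambda_n(x)\le\Lambda$ for all $x\in E$. Then
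$$
\#E\le C+C\,N_\D(Cn\Lambda\ell_n),
$$
with $C$ independent of $n\ge1$, $\Lambda$ and $E$.
\end{prop}
\begin{proof}
Take $c\le1/2$ in Lemma \ref{lem:chart}, so that the balls $B_n(x,c/\Lambda)$, $x\in E$, are disjoint. On each ball, compose $\psi$ with the map that collapses the complement of the ball of radius $c^2/2\Lambda$ in $\R^m$ to the base point of $S^m$. Extend by the base point. This gives a map $\gamma:M\to S^m$ which is $C\Lambda$-Lipschitz for $d_n$. Each $\psi$ is injective, so after composing it with a reflection if necessary we have $\deg\gamma=\#E$.

Let $a$ be the pullback by $\gamma$ of a fixed smooth Bott projection ($m$ even) or Bott unitary ($m$ odd) on $S^m$. Its index pairing with $y$ is $\pm\rank(y)\#E$ plus a fixed constant.

Let $p$ be a smooth, odd, non-decreasing function equal to $1$ on $[1,\infty)$, and put $F=p(\D/\lambda)$. We claim that $\|[F,a]\|<1/2$ for $\lambda=Cn\Lambda\ell_n$. Let $\mu$ be a probability measure on $\R$ with finite first moment, whose Fourier transform is supported in $[-1,1]$. For $r>0$ put
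$$
U_t=\exp\Big(ir^{-1}\sum_{j=1}^q\sum_{k=0}^nt_{jk}\,\iota_j\circ\vp^k\Big),\qquad F'=\int U_tFU_t^*\prod_{j,k}d\mu(t_{jk}).
$$
By \eqref{eq:oplip}, $\|F-F'\|\le Cn\ell_n/r\lambda$.

For a real function $f$, averaging over conjugation by $e^{itf/r}$ kills the matrix elements between spectral subspaces of $f$ at distance more than $r$. Hence $1_OF'1_{O'}=0$ for Borel sets $O,O'$ at $d_n$-distance more than $r$, as one sees by cutting them into small pieces. Now let $f$ be real and $\Lambda'$-Lipschitz for $d_n$, and partition $M$ into the sets $\{j\Lambda'r\le f<(j+1)\Lambda'r\}$, $j\in\Z$. Then $F'$ has at most five non-zero diagonals, which gives $\|[F',f]\|\le8\Lambda'r$. Therefore
$$
\|[F,a]\|\le C\Lambda r+Cn\ell_n/r\lambda.
$$
Choosing $r$ to be a small multiple of $1/\Lambda$ proves the claim.

If $m$ is even, the pairing is the graded dimension of the kernel of $aFa$ on the range of $a$. A vector $\xi$ in this kernel has $\|F\xi\|=\|[F,a]\xi\|\le\|\xi\|/2$. So the kernel meets the spectral subspace $|\D|>\lambda$ trivially, and has dimension at most $CN_\D(\lambda)$.

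If $m$ is odd, the pairing is the index of $P_+aP_+$, where $P_+=1_{[0,\infty)}(\D)$. A unit vector $\xi$ in its kernel with spectral support in $(\lambda,\infty)$ would satisfy $\br{[F,a]\xi,a\xi}=\br{Fa\xi,a\xi}-1\le-1$, which is impossible. The same holds for $a^*$, so the index is again at most $CN_\D(\lambda)$ in absolute value.
\end{proof}

To estimate $\Lambda_n(x)$, suppose that $TM=E^-\oplus E^+$ is a $d\vp$-invariant splitting along the orbit of $x$. Then $L\xi=e$ is solved by
\begin{equation}\label{eq:green}
\xi_k=\sum_{1\le i\le k}d\vp^{k-i}e_i^--\sum_{k<i\le n}d\vp^{k-i}e_i^+.
\end{equation}

\begin{prop}\label{prop:lower}
If $(C^\infty(M),\h,\D)$ represents a class of non-zero rank, and $\dim(\D)$ and $\chi(\D)$ are finite, then $h_{\rm top}(\vp)\le\dim(\D)\chi(\D)$.
\end{prop}
\begin{proof}
Let $\mu$ be an ergodic invariant probability measure with entropy $h_\mu$, and let $\ve>0$. Let $E^-$ and $E^+$ be the sums of the Oseledets spaces with non-positive and positive exponents respectively. By the Oseledets--Pesin reduction theorem \cite{BP}, there is a measurable function $K\ge1$, finite almost everywhere, with $K(\vp^{\pm1}x)\le e^\ve K(x)$, which bounds the norms of the projections onto $E^\pm_x$ and satisfies
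$$
\|d\vp^k|_{E^-_x}\|\le K(x)e^{\ve k},\qquad\|d\vp^{-k}|_{E^+_x}\|\le K(x)e^{\ve k},\qquad k\ge0.
$$
By \eqref{eq:green}, $\Lambda_n(x)\le nK(x)^2e^{3\ve n}$.

Choose a set of positive measure on which $K$ is bounded. By Katok's entropy formula \cite[Theorem 1.1]{Katok}, there is $r_1>0$ such that for all large $n$ this set contains $e^{n(h_\mu-\ve)}$ points which are $r_1$-separated for $d_n$. Apply Proposition \ref{prop:count} with $\Lambda=e^{4\ve n}$. Since $\ell_n\le Ce^{n(\chi(\D)+\ve)}$, we obtain $h_\mu-\ve\le\dim(\D)(\chi(\D)+5\ve)$. Let $\ve\to0$ and use the variational principle.
\end{proof}

\section{The construction of the base spectral triple.}
This section does not involve $\vp$. Let $f_0=\iota,f_1,f_2,\dots$ be smooth maps $M\to\R^q$ with $|f_k|\le1$, and let $1=w_0\ge w_1\ge\cdots>0$ be summable weights. Define metrics
$$
\rho_1(x,x')=\sum_kw_k|f_k(x)-f_k(x')|,\qquad\rho_\infty(x,x')=\max_kw_k|f_k(x)-f_k(x')|.
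$$
Let $G_n\ge g$ be the Riemannian metric induced by the embedding $(f_0,\dots,f_n)$. Put $t_k=(\sum_{i\ge k}w_i)^{-1}$, and for $t\ge1$ let $n(t)=\max\{k:t_k\le t\}$.

\begin{thm}[The realisation theorem]\label{thm:real}
Let $0<s<1$ and $\beta,\gamma\ge0$. Suppose that\\
(a) $(M,\rho_1)$ can be covered by $O(r^{-\beta})$ balls of radius $r$ as $r\to0$;\\
(b) Borel sets of $\rho_\infty$-diameter at most $t^{-s}$ have $G_{n(t)}$-volume $O(t^\gamma)$ as $t\to\infty$.\\
Then every $y\in K_*(M)$ is represented by a spectral triple $(C^\infty(M),\h,\D)$ such that
$$
\|[\D,f]\|\le C\big(\|f\|_\infty+\Lip_{\rho_\infty}(f)\big).
$$
Moreover there is a positive even operator $\Delta$, commuting with $C(M)$, such that $|\D|-\Delta$ is bounded and $N_\Delta(\lambda)=O(\lambda^{(\beta+\gamma+m+1)/s})$.
\end{thm}
The proof has four steps. We will work in a Euclidean space $\R^{Q+1}$ with $Q$ much larger than $\beta$, and it is essential that $Q$ does not appear in the exponent. Fix $\theta\in(s,1)$, and an even integer $Q$ so large that
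\begin{equation}\label{eq:Q}
Q(1-\theta)>2\beta\qquad\text{and}\qquad\theta(1-\kappa)>s,\quad\text{where }\kappa=(\gamma+m)/Q.
\end{equation}

\subsection{The embedding.}
We use a random projection, following Hunt and Kaloshin \cite{HK}.
\begin{lemma}\label{lem:embed}
There are uniformly bounded linear maps $P_k:\R^q\to\R^Q$ such that $j=\sum_kw_kP_kf_k$ satisfies
$$
|j(x)-j(x')|\le C_0\,\rho_1(x,x'),\qquad\rho_\infty(x,x')\le C|j(x)-j(x')|^\theta.
$$
\end{lemma}
\begin{proof}
Choose all matrix entries independently and uniformly in $[-1,1]$. The first inequality always holds. If $\rho_\infty(x,x')\ge r^\theta$, then the coordinates of $j(x)-j(x')$ are independent, with densities at most $Cr^{-\theta}$. So $|j(x)-j(x')|\le(1+2C_0)r$ has probability at most $Cr^{Q(1-\theta)}$.

For each dyadic $r$ take an $r$-net for $\rho_1$ with $O(r^{-\beta})$ points. By \eqref{eq:Q} and the Borel--Cantelli lemma, almost surely this event occurs for no such pair of net points once $r$ is small. Approximating arbitrary points by net points, we find that $|j(x)-j(x')|\le r$ implies $\rho_\infty(x,x')\le r^\theta+2r$.
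\end{proof}
Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $t\in\R$ put
$$
j_t=\sum_k\vartheta(t/t_k)\,w_kP_kf_k.
$$
This is smooth on $M\times\R$ and vanishes for $t\le t_0$. For $t\ge1$ it involves only $k\le n(t)$, and
\begin{equation}\label{eq:jt}
|j-j_t|\le C/t,\qquad|\partial_t(tj_t)|\le C,\qquad|dj_t(\xi)|\le C|\xi|_{G_{n(t)}}.
\end{equation}

\subsection{The $K$-theory class.}
Write points of $X=\R^{Q+1}$ as $(z,t)$ with $z\in\R^Q$. Put $R(t)=(1+t^2)^{\kappa/2}$, and define
$$
\zeta:M\times X\to\R^Q,\qquad\zeta(x,z,t)=\frac{z-tj_t(x)}{R(t)}.
$$
Let $\mathcal{V}=\{|\zeta|\le1\}\subset M\times X$. Let $Z\subset X$ be the union of the closed unit lattice cubes that meet the projection of $\mathcal{V}$, and let $Z'$ be the union of all the other closed unit lattice cubes.

Let $\fb$ be the Bott class of $\R^Q$, supported in the unit ball. For $y\in K_i(M)$, the slant product gives a class in representable $K$-theory,
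$$
\sigma=\zeta^*\fb/y\in K^i(X,Z').
$$
\begin{lemma}\label{lem:form}
The Chern character of $\sigma$ is represented by a closed form on $X$ which vanishes on $Z'$ and has bounded coefficients.
\end{lemma}
\begin{proof}
Let $\varpi$ be a closed form on $M$ which is Poincar\'e dual to $\ch(y)$. Let $\tau$ be a $Q$-form of integral one supported in the unit ball of $\R^Q$. Up to signs, $\ch(\sigma)$ is represented by $\omega=\int_M\varpi\wedge\zeta^*\tau$. We have
$$
R\,d\zeta=dz-t\,dj_t-\big(\partial_t(tj_t)+R'\zeta\big)dt,
$$
where $dj_t$ is the derivative along $M$, and the coefficient of $dt$ is bounded on $\mathcal{V}$. For $t\le t_0$ this shows that $\omega$ is bounded. On a compact range of $t$ the form is smooth and compactly supported.

Let $t$ be large. All singular values of the identity map from $g$ to $G_{n(t)}$ are at least one. By \eqref{eq:jt}, every exterior power of $dj_t$ therefore has norm at most a constant times the ratio of the volume forms of $G_{n(t)}$ and $g$. Hence
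$$
|\omega(z,t)|\le CR(t)^{-Q}\,t^m\,\Vol_{G_{n(t)}}\{x:|\zeta(x,z,t)|\le1\}.
$$
The image under $j$ of the last set has diameter $O(t^{\kappa-1})$. By Lemma \ref{lem:embed} and \eqref{eq:Q}, the set has $\rho_\infty$-diameter at most $t^{-s}$. Now (b) gives $|\omega|\le Ct^{-\kappa Q+m+\gamma}=C$.
\end{proof}

The next lemma turns this bound into a bound on a representative. The method of rounding cocycles and lifting through a fibration with finite homotopy groups comes from quantitative homotopy theory; see \cite{CDMW}.

\begin{lemma}\label{lem:bounded}
The class $\sigma$ is represented by a uniformly continuous map from $X$ to a unitary group ($i=1$) or a Grassmannian ($i=0$), which is constant on $Z'$.
\end{lemma}
\begin{proof}
Triangulate the cubes of $X$ periodically, with ordered vertices. For $l$ large, $\sigma$ is a homotopy class of maps $(X,Z')\to(Y,*)$, where $Y$ is $U(l)$ or the Grassmannian of $l$-planes in $\C^{2l}$. Integral multiples of the components of the Chern character give a map
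$$
Y\to B=\prod_kK(\Z,k),\qquad1\le k\le Q+2,\quad k\equiv i\bmod2.
$$
It is a rational isomorphism on homotopy groups up to degree $Q+2$. Replace it by a fibration $Y'\to B$ with $Y'\simeq Y$. The homotopy groups of the fibre are finite up to degree $Q+1$.

Each component of the map $X\to B$ is the class of an integral relative cocycle $e$. By Lemma \ref{lem:form}, $e=e'+\delta b$ for real relative cochains with $e'$ bounded. Replacing $e$ by $e-\delta\lfloor b\rfloor$, we may assume that $e$ is bounded. Use the simplicial model of $K(\Z,k)$ whose simplices are the normalised cocycles on standard simplices. Our cocycles then define a simplicial map $X\to B$ which has only finitely many different restrictions to simplices. The class $\sigma$ is represented by a lift of this map to $Y'$ which is constant on $Z'$.

We deform the lift, relative to $Z'$, until it too has only finitely many restrictions to simplices. Suppose that this holds on the $(k-1)$-skeleton. For a $k$-simplex there are finitely many possibilities for the map to $B$ together with the lift on the boundary. For each possibility the lifts over the simplex fall into finitely many vertical homotopy classes relative to the boundary, since $\pi_k$ of the fibre is finite. Choose one lift in each class, deform to it on every $k$-simplex not in $Z'$, and extend the homotopy. After $Q+2$ steps, composition with $Y'\to Y$ gives the required map.
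\end{proof}
Thus $\sigma$ comes from a class in $K_i(\fU)$, also denoted by $\sigma$, where $\fU$ is the $C^*$-algebra of bounded uniformly continuous functions on $X$ that vanish on $Z'$.

\subsection{The Fredholm module.}
For a unit cube $I\subset Z$, let $t_I$ be the last coordinate of its centre. If $t_I>0$, choose $x_I\in M$ such that $\{x_I\}\times I$ meets $\mathcal{V}$. If $t_I<0$, let $x_I$ be a fixed point $x_*\in M$. By \eqref{eq:jt}, Lemma \ref{lem:embed} and \eqref{eq:Q},
\begin{equation}\label{eq:control}
\rho_\infty(x_I,x_{I'})\le C_r(1+|t_I|)^{-s}\qquad\text{whenever }\dist(I,I')\le r.
\end{equation}
At a large height $t$, the set $Z$ lies within $O(t^\kappa)$ of $tj(M)$, and by (a) the latter is covered by $O(t^\beta)$ unit balls. At negative heights $Z$ lies within $O(R(t))$ of the axis. Since $\kappa Q=\gamma+m$,
\begin{equation}\label{eq:cubes}
\#\{I\subset Z:|t_I|\le t\}=O(t^{\beta+\gamma+m+1}).
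\end{equation}
Let $S$ be the spinor space of $X$. We represent $C(M)$ on $L^2(Z,S)$ by letting $\pi(f)$ be multiplication by $f(x_I)$ on $I$.

For dyadic $\nu\le1$, let $\Pi_\nu$ be the projection of $L^2(X,S)$ onto the functions which are constant on the dyadic cubes of side $\nu$. Let $\fC$ be the $C^*$-algebra of those norm limits $T$ of finite propagation operators for which $\Pi_\nu T\Pi_\nu\to T$ in norm. This is a version of the uniform Roe algebra; compare \cite{Engel}. If $\tau_a$ is translation by $a$, then
$$
\lim_{a\to0}\|(\tau_a-1)\Pi_\nu\|=0,\qquad\|(1-\Pi_\nu)\xi\|\le C\sup_{|a|\le C\nu}\|(\tau_a-1)\xi\|.
$$
So the condition on $T$ is equivalent to norm continuity of $\tau_aT$ and $T\tau_a$ in $a$.

Let $P$ be the function $p$ of the flat Dirac operator on $X$, where $p$ is real with limits $0$ and $1$ at $-\infty$ and $+\infty$, and $p'$ has a smooth, compactly supported Fourier transform. Then $P$ has finite propagation and commutes with translations. Hence $P$, the indicator function $1_Z$ and all bounded uniformly continuous functions are multipliers of $\fC$. Also $P^2-P\in\fC$.

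If $b$ is a function all of whose derivatives are bounded, then $[P,b]$ is a pseudodifferential operator of order $-1$ with uniform symbol estimates. It and its adjoint map $L^2$ boundedly to $H^1$, so $[P,b]\in\fC$. By density this holds for all $b\in\fU$. Thus $b\mapsto1_ZbP1_Z$ is a $*$-homomorphism on $\fU$ modulo $\fC_Z=1_Z\fC1_Z$, and we obtain an index map
$$
K_i(\fU)\to K_{i-1}(\fC_Z).
$$
The elements of $\fC_Z$ are locally compact, and by \eqref{eq:control} they commute with $\pi(C(M))$ modulo compacts. So a unitary or a projection over the unitisation of $\fC_Z$ defines a Fredholm module for $C(M)$. This gives a map $K_{i-1}(\fC_Z)\to K_i(M)$.

\begin{prop}\label{prop:class}
The image of $\sigma$ under these two maps is $\pm(y-\ind(y)[x_*])$, where $\ind(y)$ is the image of $y$ in the $K$-homology of a point. The sign does not depend on $y$.
\end{prop}
\begin{proof}
Let $\ol Z=Z\sqcup M$ be the spectrum of the algebra of pairs $(b,f)\in C_b(Z)\oplus C(M)$ such that $b-\pi(f)$ vanishes at infinity. By \eqref{eq:control} every $f$ occurs, and the variation of $b$ over balls of fixed radius vanishes at infinity. Since $P$ is pseudolocal and has finite propagation, the operators $1_Zb'P1_Z$, $b'\in\fU$, commute with $C(\ol Z)$ modulo compacts.

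Our extension of $\fU$ by $\fC_Z$ therefore maps to the extension of Paschke dual algebras that defines the boundary map
$$
\partial:KK^{i+1}(C_0(Z),\C)\to K_i(M)
$$
of the pair $(\ol Z,M)$, \cite[Chapter 5]{HR}. On the quotients, this map takes $\sigma$ to its cap product with the Dirac class $[X]$. So the image in question is $\pm\partial(\sigma\cap[X])$.

By the definition of $\sigma$, the class $\sigma\cap[X]$ is, up to sign, the image of $\zeta^*\fb\cap(y\times[X])$ under the proper map $\mathcal{V}\to Z$. The homeomorphism $(x,z,t)\mapsto(x,\zeta,t)$ of $M\times X$ is properly isotopic to the identity, and takes $\mathcal{V}$ to the product of $M\times\R$ with the unit ball. Bott periodicity gives
$$
\sigma\cap[X]=\pm J_*(y\times[\R]),\qquad J:M\times\R\to Z,\quad J(x,t)=(tj_t(x),t).
$$
By Lemma \ref{lem:embed} and \eqref{eq:jt}, $J$ extends continuously to a map $M\times[-\infty,\infty]\to\ol Z$. The extension is the identity of $M$ at $+\infty$ and the constant $x_*$ at $-\infty$. Naturality of $\partial$ finishes the proof.
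\end{proof}

\subsection{The Dirac operator.}
\begin{proof}[Proof of Theorem \ref{thm:real}]
We may replace $y$ by $-y$, and we may add a finite dimensional module at $x_*$. So it is enough to realise the class in Proposition \ref{prop:class}.

Represent the index of $\sigma$ by a unitary or a projection over the unitisation of $\fC_Z$. Approximate its non-scalar part in norm by a finite propagation operator which is unchanged by compression with some $\Pi_\nu$. The part of the module orthogonal to the range of $\Pi_\nu$ is then degenerate, and we discard it. We are left with $\h=\bigoplus_{I\subset Z}\C^l$, the representation $\pi$, and a bounded, invertible, self-adjoint operator $T$ of finite propagation, which is odd in the even case. The Fredholm module $(\h,\pi,F)$ with $F=\sign T$ has the required class.

Let $\Delta$ be multiplication by $(1+|t_I|)^s$. Its counting function has the stated bound, by \eqref{eq:cubes}. The matrix of $T$ has boundedly many non-zero entries in each row and column. Hence $[\Delta,T]$ is bounded, and by \eqref{eq:control},
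$$
\|\Delta[T,\pi(f)]\|\le C\Lip_{\rho_\infty}(f).
$$
Both properties pass to the resolvents of $T$, and so to $F$ by a contour integral. Thus $\Delta'=\frac12(\Delta+F\Delta F)\ge1$ is a bounded perturbation of $\Delta$ which commutes with $F$. The self-adjoint operator $\D=\Delta'F$ has phase $F$ and modulus $\Delta'$, and
$$
[\D,\pi(f)]=\Delta'[F,\pi(f)]+[\Delta'-\Delta,\pi(f)]F
$$
satisfies the stated bound. Smooth functions are Lipschitz for $\rho_\infty$ because $f_0=\iota$.
\end{proof}

\section{The proof of the entropy formula.}
We need Yomdin's reparametrisation theorem \cite{Yomdin,GromovY} in the following form; see also \cite{Buzzi}. Call a $C^1$ map $\psi:[0,1]^m\to M$ an \emph{$n$-chart} if $\|d(\vp^k\circ\psi)\|\le1$ for $0\le k\le n$. Since $\vp$ is $C^\infty$, for each $\ve>0$ there are $r_0>0$ and $C$ such that every ball $B_n(x,r_0)$ is covered by the images of at most $Ce^{\ve n}$ $n$-charts.

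\begin{proof}[Proof of Theorem \ref{thm:main}]
One inequality is Proposition \ref{prop:lower}. For the other, write $h=h_{\rm top}(\vp)$ and fix $\ve\in(0,1)$. Let $K=\max(1,\|d\vp\|_\infty)$, and choose $s\in(1-\ve,1)$ with $m(1-s)\log K\le\ve$. We apply Theorem \ref{thm:real} with
$$
f_k=\iota\circ\vp^k,\qquad w_k=e^{-\ve k},
$$
so that $G_n=g_n$ and $n(t)=\ve^{-1}\log t+O(1)$.

Since $S_n(r_0)\le Ce^{(h+\ve)n}$, the manifold is covered by $O(e^{(h+2\ve)n})$ $n$-charts. Cut each into cubes of side about $r=e^{-\ve n}$. As $\rho_1\le C(d_n+e^{-\ve n})$, this proves (a) with $\beta=h/\ve+m+2$.

Let $n=n(t)$, and consider a set of $\rho_\infty$-diameter at most $t^{-s}$. Its image under $\iota\circ\vp^k$ has diameter at most $e^{\ve k}t^{-s}$. So the set lies in a ball $B_{n'}(x,r_0)$ with $n'=sn-O(1)$, and is covered by $O(e^{\ve n})$ $n'$-charts. On each of these, $\|d(\vp^k\circ\psi)\|\le K^{n-n'}$ for all $k\le n$. The $g_n$-volume of the set is therefore at most
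$$
Ce^{\ve n}\big(\sqrt{n+1}\,K^{(1-s)n}\big)^m\le Ce^{3\ve n}\le Ct^3.
$$
This proves (b) with $\gamma=3$.

We obtain a triple in the class $y$ with $\dim(\D)\le(h/\ve+2m+6)/s$. For smooth $f$ we have $\Lip_{\rho_\infty}(f\circ\vp^k)\le C_fe^{\ve k}$, so $\chi(\D)\le\ve$. Hence
$$
\dim(\D)\chi(\D)\le\frac{h+(2m+6)\ve}{1-\ve},
$$
and $\ve$ is arbitrary.
\end{proof}

\section{Factorisation for diffeomorphisms of polynomial complexity.}
We now prove Theorem \ref{thm:fact}. Write $\br{k}=1+|k|$.

\begin{lemma}\label{lem:tempered}
If $\vp$ has polynomial complexity, then every $y\in K_*(M)$ is represented by a finitely summable triple $(C^\infty(M),\h,\D)$, with an operator $\Delta$ as in Theorem \ref{thm:real}, such that
$$
\|[\D,\alpha^k(f)]\|\le C\br{k}^2\|f\|_{C^1},\qquad k\in\Z.
$$
\end{lemma}
\begin{proof}
Let $f_0,f_1,\dots$ list the maps $\iota\circ\vp^j$ in the order $j=0,1,-1,2,-2,\dots$, and let $w_k=(k+1)^{-2}$. Then $n(t)=O(t)$, $G_{2n}=(\vp^{-n})^*g_{2n}$, and
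$$
\rho_1(x,x')\le C\big(d_{2n}(\vp^{-n}x,\vp^{-n}x')+1/n\big).
$$
So the hypotheses of Theorem \ref{thm:real} hold with $s=1/2$ and some $\beta$ and $\gamma$. Finally, $\Lip_{\rho_\infty}(\alpha^kf)\le C\br{k}^2\|f\|_{C^1}$.
\end{proof}

If this triple is even, let $\eta$ be its grading. If it is odd, replace $\h$, $\D$ and $\Delta$ by $\h\otimes\C^2$, $\D\otimes\sigma_2$ and $\Delta\otimes1$, put $\eta=1\otimes\sigma_1$, and grade by $1\otimes\sigma_3$, where the $\sigma_i$ are the Pauli matrices. In both cases $\eta$ anticommutes with $\D$ and commutes with $C(M)$ and $\Delta$.

Polynomial growth of the commutators is absorbed by a fractional power, as in \cite{FGM}. We use the odd functions
$$
p_r(x)=x(r^8+x^2)^{-3/8}=r\,p_1(x/r^4),\qquad r\ge1.
$$
The derivative $p_1'$ lies in $H^1(\R)$, so its Fourier transform is integrable. By \eqref{eq:oplip} and direct computation,
\begin{equation}\label{eq:damp}
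\|p_r(\D')b-b\,p_r(\D)\|\le Cr^{-3}\|\D'b-b\D\|,\qquad|\partial_rp_r|\le3,\qquad r+|p_r(x)|\ge c|x|^{1/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fact}, part 1)]
Let $\h_k=A_k\otimes_{C(M)}\h$. The algebra $A$ and the circle act on $\wt\h=\bigoplus_k\h_k$. The operators $1\otimes\eta$ and $1\otimes\Delta$ commute with $A$, and we denote them again by $\eta$ and $\Delta$. Since $A_k$ is a line bundle, $\Delta$ has the same counting function on every $\h_k$. Define $\D_k$ on $\h_k\cap\dom\Delta$ by $\D_0=\D$ and
$$
\D_{k+1}=\sum_iu_i\D_ku_i^*\quad(k\ge0),\qquad\D_{k-1}=\sum_iu_i^*\D_ku_i\quad(k\le0).
$$
These operators anticommute with $\eta$. By \eqref{eq:frame} and induction,
$$
\|[\D_k,f]\|\le\|[\D,\alpha^{-k}(f)]\|\le C_f\br{k}^2,\qquad f\in C^\infty(M).
$$
For $a\in\A_1$, the operator $\D_{k+1}a-a\D_k$ equals $\sum_iu_i[\D_k,u_i^*a]$ if $k\ge0$, and $\sum_i[\D_{k+1},au_i^*]u_i$ if $k<0$. Its norm is therefore at most $C_a\br{k}^2$.

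For $k\ge0$ we have $\D_{k+1}=W^*\D_kW$, where $W=(u_i^*)_i:\h_{k+1}\to\h_k^{\oplus l}$ is an isometry commuting with $\Delta$. Its range projection $(u_i^*u_j)_{ij}$ has entries in $C^\infty(M)$, so the commutator of this projection with $\D_k$ has norm $O(\br{k}^2)$. Negative $k$ are treated in the same way. By induction every $\D_k$ is self-adjoint, and
\begin{equation}\label{eq:ell}
\|\D_k\xi\|\ge\|\Delta\xi\|-C\br{k}^3\|\xi\|.
\end{equation}
Now put
$$
\wt\D=\bigoplus_{k\in\Z}\big(k\eta+p_{\br{k}}(\D_k)\big).
$$
By the first two estimates in \eqref{eq:damp}, $\wt\D$ has bounded commutators with $C^\infty(M)$ and $\A_1$, and hence with $\A$. On $\h_k$ we have $\wt\D^2=k^2+p_{\br{k}}(\D_k)^2$. For $\lambda\ge1$, the eigenvalues of $|\wt\D|$ below $\lambda$ therefore come from $|k|\le\lambda$ and $|\D_k|\le C\lambda^4$. By \eqref{eq:ell} and the minimax principle,
$$
N_{\wt\D}(\lambda)\le(2\lambda+1)N_\Delta(C\lambda^4).
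$$
So $(\A,\wt\h,\wt\D)$ is a finitely summable equivariant spectral triple. On $\h_k$ we have $\wt\D\eta+\eta\wt\D=2k$, so the triple is factorising. Its base triple has operator $p_1(\D)$, which has the same phase as $\D$ and represents $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}, part 2)]
Let $M_\vp$ be the mapping torus, and let $\alpha_t$ be the action of the suspension flow on $C(M_\vp)$. The manifold $M_\vp$ is covered by two products of $M$ with an interval, on which the time-one map is $\vp\times{\rm id}$. So the time-one map has polynomial complexity. By Lemma \ref{lem:tempered}, every $y\in K_*(M_\vp)$ has a finitely summable representative $\D$ with $\|[\D,\alpha_t(f)]\|\le C\br{t}^2\|f\|_{C^1}$ for all real $t$. Choose $\eta$ as above.

Represent $C(M_\vp)\rtimes\R$ on $L^2(\R,\h)$, with $f$ acting by $\alpha_{-t}(f)$ and $\R$ by translations. Let $\wt\D$ be multiplication by $t\eta+p_{\br{t}}(\D)$. By \eqref{eq:damp}, $\wt\D$ has bounded commutators with every $a\in C_c^\infty(\R\times M_\vp)$, and
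$$
(1+\wt\D^2)^{-1/2}\le C\br{t}^{-1/2}(1+|\D|)^{-1/8},
$$
where the two sides commute. The operator $a(1+\partial_t)$ is bounded, and $(1+\partial_t)^{-1}\br{t}^{-1/2}$ is in the Schatten class $\mathcal{L}^3$ on $L^2(\R)$, \cite[Theorem 4.1]{Simon}. So $a(1+\wt\D^2)^{-1/2}$ lies in a fixed Schatten class.

We apply Kucerovsky's theorem \cite[Theorem 13]{Kuc} to the Connes--Thom cycle $(L^2(\R)\otimes C(M_\vp),t)$ and the triple with operator $p_1(\D)$. The connection condition holds on $C_c^\infty(\R\times M_\vp)$ by \eqref{eq:damp}. The domain and positivity conditions hold because the two terms of $\wt\D$ anticommute. Thus $\wt\D$ represents the product of the Connes--Thom class with $y$. That class is a $KK$-equivalence \cite{FS}, so we obtain every element of $K^*(C(M_\vp)\rtimes\R)$.

Finally, the transversal $M\subset M_\vp$ and a smooth bump function along the flow give the standard embedding of $C(M)\rtimes_\vp\Z$ as a full corner of $C(M_\vp)\rtimes\R$. It maps $C^\infty(M)\rtimes_{\rm alg}\Z$ into $C_c^\infty(\R\times M_\vp)$. Compressing $\wt\D$ by the image of the unit gives the required triples.
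\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}, part 3)]
For any spectral triple $(\A,\h,\D)$, Equation \eqref{eq:frame} gives $\|[\D,\alpha(f)]\|\le\|[\D,f]\|+C\|f\|_\infty$. Hence
\begin{equation}\label{eq:linear}
\|[\D,f\circ\vp^k]\|\le\|[\D,f]\|+Ck\|f\|_\infty,\qquad k\ge0.
\end{equation}
So the restriction of the triple to $C^\infty(M)$ has $\chi=0$, and so does the base triple in the factorising case. Both are finitely summable, and Proposition \ref{prop:lower} applies.
\end{proof}

\section{Morse--Smale diffeomorphisms and K\"ahler automorphisms.}
In both of the following classes, $\|d\vp^n\|_\infty$ can grow exponentially.

\begin{prop}\label{prop:MS}
Morse--Smale diffeomorphisms have polynomial complexity.
\end{prop}
\begin{proof}
A Morse--Smale diffeomorphism satisfies Axiom A and strong transversality. Hence $1-\vp_*$ is surjective on the Banach space of continuous vector fields, \cite{Robbin,Mane}. Along a non-periodic orbit segment we can prescribe the values of a continuous vector field without increasing the supremum norm. By the open mapping theorem, $\Lambda_n(x)$ is therefore bounded uniformly in $n$ and in the non-periodic points $x$, which are dense.

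By Lemma \ref{lem:chart} there is $r_0>0$ such that the balls $B_n(x,r_0)$ about these points are uniformly bi-Lipschitz to bounded subsets of $\R^m$. Each of them has $g_n$-volume $O(n^{m/2})$, and is covered by $O(n^m)$ balls of radius $1/n$. It remains to cover $M$ by polynomially many sets of $d_n$-diameter less than $r_0/2$.

The non-wandering set is finite. Choose disjoint neighbourhoods $U_z$ of its points, so small that $\vp(U_z)$ meets none of them except $U_{\vp z}$. Cover the rest of $M$ by $l$ wandering open sets. Take all these sets of $d_0$-diameter less than $r_0/2$. An orbit visits each wandering set at most once, and between such visits its itinerary is determined by its first symbol. So there are $O(n^l)$ itineraries of length $n+1$, and these give the required cover.
\end{proof}

The next argument is Gromov's \cite{GromovH}.
\begin{prop}\label{prop:Kahler}
A holomorphic automorphism of a compact K\"ahler manifold has polynomial complexity if its entropy is zero.
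\end{prop}
\begin{proof}
By Yomdin's theorem \cite{Yomdin}, the eigenvalues of $\vp^*$ on $H^2(M;\R)$ have modulus at most one. So the classes $(\vp^k)^*[\omega]$ grow polynomially, where $\omega$ is the K\"ahler form. Up to uniform constants, $\Vol(M,g_n)$ is $\int_M(\sum_{k=0}^n(\vp^k)^*\omega)^{m/2}$, which is therefore polynomially bounded.

The orbit segments form a complex submanifold of $M^{n+1}$. Lelong's inequality, applied in a product of uniformly bi-Lipschitz holomorphic charts, shows that $B_n(x,r)$ has $g_n$-volume at least $cr^m$ for small $r$, with $c$ independent of $x$ and $n$. Hence $S_n(r)\le Cr^{-m}\Vol(M,g_n)$.
\end{proof}

By Crovisier's theorem \cite{Crov}, the diffeomorphisms which are Morse--Smale or have a transverse homoclinic point form an open and dense set in the $C^1$ topology. The first case of the next theorem therefore covers a $C^1$-open and dense set of smooth diffeomorphisms, in every dimension.

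\begin{thm}\label{thm:dich}
Suppose that $\vp$ is Morse--Smale or has a transverse homoclinic point, or that $\vp$ is a holomorphic automorphism of a compact K\"ahler manifold. Let $A$ be a principal circle bundle with monodromy $\vp$, and let $y\in K_m(M)$ have non-zero rank. The following are equivalent.\\
1) $h_{\rm top}(\vp)=0$.\\
2) There is a finitely summable factorising triple for $\A$ with base class $y$.\\
3) Every class in $K^*(C(M)\rtimes_\vp\Z)$ is represented by a finitely summable spectral triple for $C^\infty(M)\rtimes_{\rm alg}\Z$.
\end{thm}
\begin{proof}
A transverse homoclinic point forces positive entropy. So 1) implies polynomial complexity, by Propositions \ref{prop:MS} and \ref{prop:Kahler}, and then 2) and 3) follow from Theorem \ref{thm:fact}. The same theorem shows that 2) implies 1).

Choose a class in $K_m(M)$ whose Chern character is a non-zero multiple of the fundamental class. It is $\vp$-invariant modulo torsion, so a non-zero multiple of it is invariant. By the Pimsner--Voiculescu sequence, this multiple is the restriction of a class of the crossed product. Hence 3) implies 1), by part 3) of Theorem \ref{thm:fact}.
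\end{proof}

\section{Example: a slowed geodesic flow.}
We finish by showing that Theorem \ref{thm:dich} does not extend to all diffeomorphisms. Let $Y$ be the unit tangent bundle of a closed oriented hyperbolic surface, and let $\Xi$ generate its geodesic flow. On $M=Y\times\R/2\pi\Z$, let $\vp$ be the time-one map of the vector field
$$
\sin^2(\theta/2)\,\Xi+\sin^4(\theta/2)\,\partial_\theta.
$$
The non-wandering set is $Y\times\{0\}$, on which $\vp$ is the identity. Hence $h_{\rm top}(\vp)=0$.

Consider the orbits starting in $Y\times\{\pi\}$. Along them, $u=-\cot(\theta/2)$ satisfies $u+u^3/3=t/2$, and the geodesic flow has run for time $2u$. After $n$ steps this time is comparable to $n^{1/3}$. The geodesic flow has positive entropy, so there is $r_1>0$ such that for large $n$ the set $Y\times\{\pi\}$ contains $e^{cn^{1/3}}$ points which are $r_1$-separated for $d_n$.

Let $E^+$ be the unstable line of the geodesic flow. Let $E^-$ be spanned by the stable line, $\Xi$ and $\partial_\theta$. This splitting is $d\vp$-invariant, and backward iterates are uniformly bounded on $E^+$. The speed $\sin^4(\theta/2)$ decreases along our orbits, so the $\theta$-coordinate is not expanded. The shear of $\partial_\theta$ towards $\Xi$ is therefore $O(n)$, and so are the norms of at most $n$ forward iterates on $E^-$. By \eqref{eq:green}, $\Lambda_n\le Cn^2$ on $Y\times\{\pi\}$.

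Suppose that a principal circle bundle with monodromy $\vp$ has a factorising triple whose base triple $\D$ has a class of non-zero rank. By \eqref{eq:linear} we have $\ell_n=O(n)$, and Proposition \ref{prop:count} gives
$$
e^{cn^{1/3}}\le C+C\,N_\D(Cn^4).
$$
So no such triple is finitely summable. By Theorem \ref{thm:main} the infimum of $\dim(\D)\chi(\D)$ is nevertheless zero.

\end{document}
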